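\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}\newcommand{\Mmax}{\mathcal M_{\max}}
\newcommand{\Creg}{\mathcal C^{\mathrm{reg}}}
\newcommand{\h}{\mathfrak h}\newcommand{\m}{\mathfrak m}
\newcommand{\PSp}{\mathrm{PSp}}\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\PU}{\mathrm{PU}}\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\Spin}{\mathrm{Spin}}
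\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Homotopy groups of maximal components]{Homotopy groups of moduli spaces of maximal Higgs bundles for adjoint forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact Riemann surface of genus at least $2$ and let $G$ be an adjoint hermitian group of tube type, other than $\PSp(2,\RR)$ and $\PSp(4,\RR)$. The Cayley correspondence maps the regular locus of each non-Hitchin component of the moduli space of maximal $G$-Higgs bundles to the classifying space of a gauge group. We compute the exact connectivity of this map for every group, component and genus. It grows linearly with the genus, except on two or three components for $\PSp(2n,\RR)$. There it is independent of the genus, and we compute instead the integral homology in a linear range.
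\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g\geq2$, with canonical bundle $K$, and let $G$ be a connected simple Lie group of hermitian type. The connected components of the moduli space $\Mmax(G)$ of $G$-Higgs bundles with maximal Toledo invariant have been counted for the classical groups in a series of papers, including \cite{BGG1,BGG2,GGM2,GW}; see \cite{BCGGO,Br} for the wider picture. The adjoint forms $\PSp(2n,\RR)$, $\PSO^*(2n)$ and $\PSO_0(2,n)$ were settled by García-Prada and Oliveira \cite{GO}. In this paper we extend their theorem from $\pi_0$ to the higher homotopy groups, and find the exact degree at which the extension stops.

Suppose that $G$ is adjoint and of tube type. The Cayley correspondence \cite{BGR} identifies $\Mmax(G)$ with the moduli space of $K^2$-twisted Higgs bundles for a reductive group $G^*$, whose maximal compact subgroup we call $H'$. For the groups of tube type, the main theorem of \cite{GO} says that each topological type $\mu$ of $H'$-bundles on $X$ is realised by exactly one component, once the contractible Hitchin component of $\PSp(2n,\RR)$ is set aside. Let $\cC$ be this component. Its \emph{regular locus} $\Creg$, formed by the Higgs bundles without non-trivial automorphisms, is smooth, open and dense. The universal bundle gives a map
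\[\Psi:\Creg\longrightarrow\Map_\mu(X,BH'),\]
and the theorem of \cite{GO} amounts to these maps being bijective on $\pi_0$.

Let $\nu$ be the least degree in which the homotopy fibre of $\Psi$ has non-trivial homotopy. Thus $\Psi$ is bijective on $\pi_i$ for $i<\nu$ and surjective on $\pi_\nu$, and $\nu$ is the largest integer with this property. For $\PSp(2n,\RR)$ and $\PSO^*(4n)$, put $w=0$ if the Higgs bundles in $\cC$ lift to $\mathrm{Sp}(2n,\RR)$ or $\SO^*(4n)$, and $w=1$ otherwise. For $\PSp(2n,\RR)$ we write $\mu=(\mu_1,\mu_2)$ as in \cite{O,GO}; see Section \ref{sec:type}. Our main result is the following (Theorems \ref{thm:Sp}, \ref{thm:SOstar}, \ref{thm:SO}, \ref{thm:U} and \ref{thm:E7}).

\begin{theorem}\label{thm:main}
Let $g\geq2$. For each group below, every type $\mu$ is realised by exactly one non-Hitchin component, and $\nu$ has the following value.

If $G=\PSp(2n,\RR)$ with $n\geq3$, then
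\begin{itemize}
\item $\nu=(4n-6)(g-1)+w(n-4)$ if $\mu_1\neq0$;
\item $\nu=4$, $2$ or $n-2$ if $\mu_1=0$ and $\mu_2=0$, $1$ or $\omega_n$, respectively.
\end{itemize}

If $G=\PSO^*(4n)$, then
\begin{itemize}
\item $\nu=30(g-1)+2w-1$ if $n=3$;
\item $\nu=(16n-14)(g-1)+2w-1$ if $n\geq4$.
\end{itemize}

If $G=\PSO_0(2,n)$ with $n\geq5$, then $\nu=2n(g-1)-1$.

If $G=\PU(n,n)$ with $n\geq2$, then $\nu=8(n-1)(g-1)-1$.

If $G=E_7^{-25}$, then $\nu=66(g-1)-1$.
\end{theorem}

For instance, when $\mu$ is trivial, the splitting of the suspension of $X$ gives
\[\pi_i(\Creg)\cong\pi_{i-1}(H')\oplus\pi_i(H')^{2g}\oplus\pi_{i+1}(H'),\qquad 2\leq i<\nu.\]
Since $\PSO^*(8)\cong\PSO_0(2,6)$ and $\PSO_0(2,4)\cong\PU(2,2)$, the only adjoint groups of tube type left out are $\PSp(2,\RR)$, which gives Teichm\"uller space, and $\PSp(4,\RR)$, whose maximal components are described in \cite{AC}. The proof does not use the known count of components. We make no claim about the higher homotopy groups of the singular space $\cC$ itself.

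One might expect $\nu$ always to tend to infinity with $g$. The theorem shows that this fails exactly for $\PSp(2n,\RR)$ with $\mu_1=0$. The Hitchin component is the first of a series of strata, indexed by tuples $e$ of $\lfloor n/2\rfloor$ non-negative integers, whose codimensions $|e|$ do not depend on $g$. The other strata lie in the remaining components with $\mu_1=0$, and in homology they account for the whole discrepancy. The number $|e|$ and the type of $e$ are given in Section \ref{sec:chains}.

\begin{theorem}\label{thm:hom}
Let $G=\PSp(2n,\RR)$ with $n\geq3$, and let $\mu_1=0$. For $i\leq4g-6$,
\[H_i(\Creg,\ZZ)\cong H_i(\Map_\mu(X,BH'),\ZZ)\oplus\bigoplus_{e\neq0\text{ of type }\mu}H_{i-2|e|}\Big(\prod_l\mathrm{Sym}^{e_l}X,\ZZ\Big).\]
\end{theorem}

The closest earlier results on homotopy groups are those of Daskalopoulos and Uhlenbeck \cite{DU} for stable bundles, and of Bradlow, García-Prada and Gothen \cite{BGG3} for $\GL(n,\CC)$ and $\mathrm U(p,q)$ under a coprimality assumption. Stabilisation with the degree of the twisting is studied for $\GL(n,\CC)$ in \cite{Z}. We use general position in spaces of connections, as in \cite{AB,DU}. The passage by Serre duality to negatively twisted, hence nilpotent, Higgs fields is borrowed from Mozgovoy and Schiffmann \cite{MS}. The use of Harder--Narasimhan filtrations and Clifford's theorem in Section \ref{sec:est} follows counts of Selmer groups over function fields \cite{HLN,Dao}, and the strata above are analogous to the reducible orbits counted in \cite{SSSV}.

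As an application we treat the groups $\PSO^*(4n+2)$, $n\geq2$, and $E_6^{-14}$, which are not of tube type (Theorem \ref{thm:nontube}). We find that $\Mmax(E_6^{-14})$ is connected. This corrects the count of two components in \cite[Theorem 1.2]{GO}: the fibration used there misses one component of its base.

By non-abelian Hodge theory \cite{GGM1}, all these results also describe the moduli spaces of maximal representations of $\pi_1X$ in $G$.

\section{General results}

\subsection{Cayley correspondence and stability}
Let $G$ be one of the groups in Theorem \ref{thm:main}, and let $\h\oplus\m$ be the complexified Cartan decomposition of its Cayley partner $G^*$. The data are as follows.
\[\begin{array}{l|l|l}
G&H'^\CC&\m\\\hline
\PSp(2n,\RR)&\mathrm{PO}(n,\CC)&S^2\CC^n\\
\PSO^*(4n)&\PSp(2n,\CC)&\Lambda^2\CC^{2n}\\
\PU(n,n)&\mathrm{PGL}(n,\CC)&\mathrm{End}\,\CC^n\\
\PSO_0(2,n),\ n\text{ even}&\SO(n-1,\CC)&\CC\oplus\CC^{n-1}\\
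\PSO_0(2,n),\ n\text{ odd}&\mathrm O(n-1,\CC)&\CC\oplus\CC^{n-1}\\
E_7^{-25}&F_4&\CC\oplus\CC^{26}
\end{array}\]
In each case $\m$ is a Jordan algebra, and the action of $H'$ on it extends to $G^*$.

\begin{notation}
We put $\gamma=g-1$. A representation and its associated vector bundle are denoted by the same symbol, and we omit the tensor sign before powers of $K$. A \emph{pair} $(E,\varphi)$ consists of a holomorphic $H'^\CC$-bundle $E$ and a section $\varphi\in H^0(\m K^2)$.
\end{notation}

\begin{theorem}[\cite{BGR}]
If $G$ is adjoint and of tube type, then $\Mmax(G)$ is isomorphic to the moduli space of polystable pairs.
\end{theorem}

The correspondence uses one half of the Higgs field to reduce the structure group, so it preserves automorphism groups. A pair is \emph{regular} if it is stable and has no non-trivial automorphism.

A non-zero rational coweight $\xi$ of $H'^\CC$ defines gradings $\h_t$, $\m_t$ and a parabolic subgroup $P_\xi$ with Lie algebra $\h_{\geq0}$. A reduction of $E$ to $P_\xi$ has \emph{degree} $\sum_tt\deg(\h_t\oplus\m_t)$, and it is \emph{compatible} if $\varphi\in H^0(\m_{\geq0}K^2)$. The pair is stable (semistable) if all compatible reductions have negative (non-positive) degree \cite{GGM1}.

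The representations $M=\h\oplus\m$ and $M=\m$ of $G^*$ give $K^2$-twisted Higgs vector bundles, which are semistable if the pair is. An unstable pair has a compatible reduction for which each $M_t$ is a semistable Higgs bundle of slope $t$. This is the Harder--Narasimhan reduction for the complexification of $G^*$ (see \cite{DP}, and \cite{BP} for the tensor product theorem). Being canonical, it is invariant under the Cartan involution, so $\xi$ may be taken in $\h$. A strictly semistable pair has a compatible reduction of degree zero. In that case each $M_{\geq t}$ has degree zero, so each $M_t$ is semistable of slope zero. We call reductions of these two kinds \emph{distinguished}.

\subsection{Three codimensions}
Fix a smooth $H'^\CC$-bundle of type $\mu$. Let $\cA$ be its affine space of holomorphic structures, $\cG$ its gauge group and $\cB\to\cA$ the space of pairs, all with the usual Sobolev completions. Then $B\cG\simeq\Map_\mu(X,BH')$ by \cite{AB}. We say that $E$ is \emph{jumping} if
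\[h^1(\m K^2)=h^0(\m K^{-1})>0.\]
Let $\cA^0$ be the open set of non-jumping bundles. Its preimage $\cB^0$ is a vector bundle over $\cA^0$.

The deformation complex of a pair is $\h\to\m K^2$. Its $\HH^2$ is dual to the space of sections of $\m K^{-1}$ commuting with $\varphi$. A non-zero such section spans an invariant line subbundle of $\h\oplus\m$ of positive degree. Hence $\HH^2=0$ on the semistable locus $\cB^{ss}$, and $\cB^0\cup\cB^{ss}$ is a complex Hilbert manifold. Its quotient stack is smooth of dimension $\gamma(\dim\h+3\dim\m)$. By a \emph{family} of bundles or pairs we mean a constructible substack. Its codimension equals that of the corresponding invariant subset of $\cA$ or $\cB^0\cup\cB^{ss}$.

Let $\cR\subset\cB$ be the open set of regular pairs outside the Hitchin component, and let $\cU=\cR\cap\cB^0$. Then $\cR\to\cR/\cG$ is a principal bundle, so $\cR$ is the homotopy fibre of $\Psi$. Define
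\[a=\codim(\cA\setminus\cA^0),\qquad u=\codim(\cB^0\setminus\cU),\qquad j=\codim(\cR\setminus\cU).\]

\begin{proposition}\label{prop:compare}
\begin{enumerate}
\item If $1\leq j<\min(a,u)$, then $\nu=2j$.
\item Suppose $2\leq u\leq j$ and $u<a$. Let $I$ and $J$ be the sets of irreducible components of codimension $u$ of $\cB^0\setminus\cU$ and $\cR\setminus\cU$. Then $\cR$ is $(2u-2)$-connected, and $\pi_{2u-1}(\cR)$ is the cokernel of a $\cG$-equivariant map $\partial:\ZZ^J\to\ZZ^I$. Its entries are the linking numbers in $\cB^0$ of small spheres around the members of $J$ with the members of $I$. In particular $\nu=2u-1$ if $u<j$.
\end{enumerate}
\end{proposition}
\begin{proof}
By the slice theorem, each locus that we remove is locally the product of a ball with a finite-dimensional analytic set. If such a closed subset $Z$ of a manifold $M$ has complex codimension $c$, then $(M,M\setminus Z)$ is $(2c-1)$-connected by general position. By the Thom isomorphism, $H_{2c}(M,M\setminus Z)$ is free on the components of codimension $c$. Hence $\cB^0\simeq\cA^0$ is $(2a-2)$-connected and $\cU$ is $(2\min(a,u)-2)$-connected.

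In case (1), $\cR$ is therefore $(2j-1)$-connected, and $H_{2j}(\cR)\cong H_{2j}(\cR,\cU)\neq0$. In case (2), $\cR$ is $(2u-2)$-connected and $H_{2u-1}(\cU)\cong H_{2u}(\cB^0,\cU)=\ZZ^I$. We conclude by the exact sequence of $(\cR,\cU)$ and the Hurewicz theorem.
\end{proof}

\subsection{Non-regular pairs}
For a reduction to $P_\xi$, and for $\sigma\in H'^\CC$ of finite order, put
\begin{gather*}
\Delta(\xi)=\dim\h_{>0}+3\dim\m_{>0},\qquad\epsilon=\deg\h_{>0}-\deg\m_{>0},\\
\Delta(\sigma)=\codim\h^\sigma+3\codim\m^\sigma.
\end{gather*}
For a distinguished reduction, $\epsilon$ is either $\sum_{t>0}t(\dim\h_t-\dim\m_t)$ or $0$.

\begin{proposition}\label{prop:nonreg}
The following hold in $\cB^0\cup\cB^{ss}$.
\begin{enumerate}
\item The pairs having a distinguished reduction of given type have codimension at least $\gamma\Delta(\xi)+\epsilon$.
\item Suppose that $E\in\cA^0$ has a reduction of non-negative degree with $H^0(\h/\h_{\geq0})=0$. Then $(E,0)$ lies in a family of non-stable pairs of codimension at most $\gamma\Delta(\xi)+\epsilon$.
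\item The stable pairs having an automorphism of class $\sigma$ have codimension at least $\gamma\Delta(\sigma)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Pairs with a compatible reduction have deformation complex $\h_{\geq0}\to\m_{\geq0}K^2$. Their stack has dimension at least
\[\chi(\m_{\geq0}K^2)-\chi(\h_{\geq0})=\gamma(\dim\h+3\dim\m)-\gamma\Delta(\xi)-\epsilon,\]
with equality where $\HH^2=0$. For a distinguished reduction and $t\geq0$, the Higgs bundle $\h_{-t}\oplus\m_{-t}$ is semistable of non-positive slope. As above, it follows that $\HH^2(\h_t\to\m_tK^2)=0$, which gives (1). In (2) the map forgetting the reduction is unramified at $(E,0)$, so it preserves dimension there. In (3) the pair reduces to the centraliser of $\sigma$. The reduced pair has deformation complex $\h^\sigma\to\m^\sigma K^2$. This is a direct summand of the original one, so it is unobstructed, and $\h^\sigma$ and $\m^\sigma$ have degree zero.
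\end{proof}

In particular the regular pairs are dense in $\cB^{ss}$. So whenever Proposition \ref{prop:compare} applies, there is exactly one non-Hitchin component of type $\mu$.

\subsection{Jumping bundles}
Let $0\neq\psi\in H^0(\m K^{-1})$. All homogeneous invariant polynomials of positive degree vanish on $\psi$, so its generic value lies in one of finitely many nilpotent orbits \cite{KR}. Let $\xi\in\h$ be the semisimple element of a normal $\mathfrak{sl}_2$-triple for this orbit. The Jacobson--Morozov filtration gives a reduction to $P_\xi$ over an open subset of $X$. It extends to $X$, and $\psi\in H^0(\m_{\geq2}K^{-1})$.

For an irreducible family $Y$ of bundles on which $h^0(\m K^{-1})$ is constant, put
\[c(Y)=\codim Y-h^0(\m K^{-1}).\]
The semistable pairs over $Y$, if there are any, have codimension $c(Y)$ in $\cB^{ss}$.

\begin{proposition}\label{prop:nilp}
The objects $(E,\psi)$ with given generic orbit and given topological type of the reduction form a smooth stack of dimension $\gamma\dim\h-c$, where
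\begin{equation}\label{eq:c}
c=\gamma(\dim\h_{>0}+3\dim\m_{\geq2})+\deg\h_{>0}-\deg\m_{\geq2}.
\end{equation}
Their underlying bundles have codimension greater than $c$. If the general $(E,\psi)$ over $Y$ lies in this stack, then $c(Y)\geq c$, with equality only if these objects are dense in a component of the stack.
\end{proposition}
\begin{proof}
The deformation complex is $\h_{\geq0}\to\m_{\geq2}K^{-1}$. It is generically surjective by $\mathfrak{sl}_2$-theory, so $\HH^2=0$, and Riemann--Roch gives the dimension. The stack of all bundles has dimension $\gamma\dim\h$. The other claims follow because $\psi$ can be rescaled, and because the objects over $Y$ form a family of dimension $\dim Y+h^0(\m K^{-1})$.
\end{proof}

For $t>0$ the map $(\mathrm{ad}\,\psi)^t$ from weight $-t$ to weight $t$ is generically bijective, so $\h_t\oplus\m_t$ has slope at least $t\gamma$. In the first three rows of the table, $\psi$ is a twisted endomorphism of a vector bundle $V$, and $\h_1\cong\m_1$. Hence in these cases
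\begin{equation}\label{eq:m1}
\deg\m_1\geq\gamma\dim\m_1.
\end{equation}
We then write $o=\dim(\mathrm{End}\,V)_1+2\dim(\mathrm{End}\,V)_{\geq2}$. This is the dimension of the conjugacy class of the generic value of $\psi$ under the general linear group.

\begin{lemma}\label{lem:section}
A family of vector bundles $A$ on a curve, with $h^0(A)$ constant and positive, has codimension at least $h^1(A)$.
\end{lemma}
\begin{proof}
Bundles with a non-zero section have the generically surjective deformation complex $\mathrm{End}\,A\to A$. They form a smooth stack whose dimension exceeds that of the stack of bundles by $\chi(A)$. So $h^0(A)-\codim\leq\chi(A)$.
\end{proof}

\section{Higgs bundles for $\PSp(2n,\RR)$}

\subsection{Definitions and topological type}\label{sec:type}
Let $n\geq3$. A $\mathrm{PO}(n,\CC)$-bundle is represented by a rank $n$ bundle $V$ with a non-degenerate quadratic form taking values in a fixed line bundle $L$ of degree $w\in\{0,1\}$. We take $L$ trivial if $w=0$. The representative is unique up to $2$-torsion line bundles, which does not affect codimensions. We replace $V$ formally by $V\otimes L^{-1/2}$. Thus $\h=\Lambda^2V$, $\m=S^2V$, and a subquotient of $V$ of rank $r$ has degree in $\ZZ+wr/2$.

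The topological types are as follows \cite{O,GO}. For $n$ odd, $w=0$, $\mu_1=0$ and $\mu_2=w_2(V)$. For $n$ even, $\mu_1=\det V\in H^1(X,\ZZ_2)$. If $w=1$, then $\mu_2=\omega_n$. If $w=0$, then $\mu_2=w_2(V)$ when $\mu_1=0$, and $\mu_2=0$ otherwise. When $\mu_1\neq0$, isotropic subbundles have rank at most $n/2-1$.

Given a reduction to $P_\xi$, put $s=\rk V_{>0}$ and $d=\deg V_{>0}$. Then $\dim\m_{>0}=\dim\h_{>0}+s$ and $\epsilon=-2d$. Moreover $\dim\h_{>0}\geq s(n-2s)+\binom s2$. This is at least $n/2-1$, and at least $n-2$ if $2s<n$.

For the reduction defined by $\psi$ we have $d\geq s\gamma$, because $\psi^t:V_{-t}\to V_tK^{-t}$ is generically bijective. The Jordan type of $\psi$ dominates $(2^s,1^{n-2s})$, so $o\geq2s(n-s)$. From \eqref{eq:c} and \eqref{eq:m1} we get
\begin{align}
c&\geq\gamma(o+s)-2d,\label{eq:gen}\\
c&=\gamma s(n+1)+(n-2s-2)d\qquad\text{if }\psi^2=0.\label{eq:sq}
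\end{align}
For even $n\geq4$, define
\[\lambda(n)=(2n-3)\gamma+w(n-4)/2\leq(\tfrac52n-5)\gamma.\]
Then
\begin{equation}\label{eq:sq2}
c\geq\lambda(n)\qquad\text{if }\psi^2=0\text{ and }\mu_1\neq0.
\end{equation}
Indeed, if $s=1$ then $d\geq\gamma+w/2$. If $2\leq s\leq n/2-1$, then \eqref{eq:sq} gives $c\geq\gamma s(2n-2s-1)\geq(4n-10)\gamma$.

\begin{proposition}\label{prop:au}
The non-regular pairs have codimension at least $\max(4\gamma,2(n-2)\gamma)$ in $\cB^0\cup\cB^{ss}$, and $a\geq(n-1)\gamma$. If $n=3$ and $\mu_2=0$, then $a\geq3$. If $\mu_1\neq0$, both codimensions exceed $\lambda(n)$.
\end{proposition}
\begin{proof}
For a distinguished reduction on $\cB^{ss}$ we have $d=0$. On $\cB^0$ we have $H^0(S^2(V_{>0})K^{-1})=0$, so $2d\leq3s\gamma$. In both cases $\gamma\Delta(\xi)+\epsilon\geq4\gamma\dim\h_{>0}$. For $\sigma\neq1$, the difference $\dim\m^\sigma-\dim\h^\sigma$ is the total multiplicity of the eigenvalues $\pm1$, so it is at most $n$. Hence $\codim\m^\sigma\geq\codim\h^\sigma$. The sum of these two codimensions is at least $2n-2$, so $\Delta(\sigma)\geq4n-4$. Proposition \ref{prop:nonreg} now gives the claims on non-regular pairs, since $4(n-2)\gamma>\lambda(n)$.

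On a jumping bundle we may assume $\psi^2=0$, by taking the last non-zero power of $\psi$ and multiplying it by a pluricanonical section. If $\mu_1\neq0$, we conclude by \eqref{eq:sq2} and Proposition \ref{prop:nilp}. In general, bundles with an isotropic subbundle of rank $s$ and degree $d\geq s\gamma$ have codimension at least
\[\gamma\dim\h_{>0}+\deg\h_{>0}\geq\gamma+(n-s-1)d\geq(n-1)\gamma.\]
For $n=3$ we also have $d\equiv\mu_2\pmod2$, which gives the remaining claim.
\end{proof}

\subsection{Chains}\label{sec:chains}
Let $k=\lfloor n/2\rfloor$ and $e=(e_1,\dots,e_k)$ with $0\leq e_i<4\gamma$. A \emph{chain} is a pair with $V=L_1\oplus\dots\oplus L_n$ and $L_{n+1-i}=L_i^*$, whose Higgs field consists of non-zero maps $L_i\to L_{i+1}K^2$, having $e_i$ zeros for $i\leq k$. The degrees of the $L_i$ decrease strictly, so chains are stable, and they have no non-trivial automorphisms. They are determined by their divisors, and form a component $X^{(e)}=\prod_i\mathrm{Sym}^{e_i}X$ of the fixed locus of the $\CC^*$-action scaling $\varphi$.

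Let $\cZ_e$ be the attracting set of $X^{(e)}$, an affine bundle over it. It consists of the pairs with a full self-dual flag which $\varphi$ moves by at most one step, and whose associated graded pair lies in $X^{(e)}$. The flag is the Harder--Narasimhan filtration of $V$. The set $\cZ_0$ is the Hitchin component \cite{H,GGM2}.

Give $L_i$ the weight $(n+1)/2-i$. The normal space to $\cZ_e$ at a chain is $\HH^1(\h_{<0}\to\m_{<-1}K^2)$. By Riemann--Roch its dimension is $\deg\m_1-2d$ plus a constant, and it vanishes for $e=0$. Therefore
\[\codim\cZ_e=|e|:=\begin{cases}\sum_{i\leq k}(2i-1)e_i&n\text{ odd},\\ \sum_{i<k}(2i-1)e_i+(k-1)e_k&n\text{ even}.\end{cases}\]
The \emph{type} of $e$ is the topological type of these chains. It has $\mu_1=0$. If $n$ is even and $e_k$ is odd, then $\mu_2=\omega_n$. Otherwise $\mu_2\equiv d\equiv\sum ie_i\pmod2$, where $e_k$ is replaced by $e_k/2$ for $n$ even. In particular, with the twisting $K^2$, the Hitchin component has $\mu_2=0$.

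If $|e|\leq2\gamma$, or if $e=(0,\dots,0,1)$, then $\deg L_1\geq2\gamma$. Thus $L_1^2K^{-1}$ has sections, and all the bundles in $\cZ_e$ are jumping.

\subsection{The jumping locus}\label{sec:est}
For this group the number \eqref{eq:c} is not bounded below. To estimate $j$ we must therefore use the existence of a semistable Higgs field.

\begin{proposition}\label{prop:est}
Let $Y$ be an irreducible family of jumping bundles, each of which carries a semistable Higgs field.
\begin{enumerate}
\item If $\mu_1\neq0$, then $c(Y)\geq\lambda(n)$.
\item If $\mu_1=0$, then either the semistable pairs over the general point of $Y$ lie in some $\cZ_e$, or $c(Y)\geq\max(2\gamma,w(n/2-1))$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: decomposition.} Shrink $Y$ so that the Harder--Narasimhan type of the vector bundle $V$, and the dimensions of all cohomology groups below, are constant. Let the graded pieces be $F_\ell,\dots,F_1,F_0,F_1^*,\dots,F_\ell^*$, where $F_i$ has rank $r_i$ and slope $\gamma y_i$, with $0=y_0<y_1<\dots<y_\ell$. We allow $r_0=0$. Since $V$ is jumping, $\ell\geq1$. Let $W_i$ be the orthogonal subquotient with pieces $F_i,\dots,F_i^*$, and let $n_i$ be its rank. A semistable Higgs field preserves no step of the filtration. Hence:

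\smallskip
$(*)$ For each $i\geq1$ there is a non-zero map $F_l\to FK^2$, where $l\geq i$ and $F$ is a piece of slope less than $\gamma y_i$.
\smallskip

In particular consecutive slopes differ by at most $4\gamma$. Let $m$ be the largest index with $y_m\leq4$ in case (1), and with $y_m\leq2$ in case (2). Put $W=W_m$ and $n'=n_m$, so that $n'>0$. Let $Y_W$ be the family formed by the bundles $W$, and put $c_0=c(Y_W)$. For $i>m$, let $\kappa_i$ be the codimension of the family of those $F_i$ which occur with given general $W,F_{m+1},\dots,F_{i-1}$.

Consider the parabolic reduction with Levi bundle $(W,F_{m+1},\dots,F_\ell)$, and let $\mathfrak n$ be the nilradical. The extensions of a given Levi bundle form a stack of dimension $-\chi(\mathfrak n)$. Hence $\codim Y\geq\codim Y_W+\sum\kappa_i+\chi(\mathfrak nK)$. Bounding $h^0(S^2V\,K^{-1})$ by the sum over graded pieces gives
\[c(Y)\geq c_0+\sum_{i>m}T_i,\]
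where
\[T_i=\kappa_i+\chi\big((F_i\otimes W_{i-1}\oplus\Lambda^2F_i)K\big)-h^0\big((F_i\otimes\mathrm{gr}\,W_{i-1}\oplus S^2F_i)K^{-1}\big).\]

\emph{Step 2: bounds for $T_i$.} Fix $i>m$, and write $y=y_i>2$, $r=r_i$ and $\theta_i=T_i/(\gamma r)$. Let $x_1\geq x_2\geq\cdots$ be the slopes of $W_{i-1}$, divided by $\gamma$ and repeated according to rank. Let $p$ be the number of positive $x_l$, so that $n_{i-1}=2p+r_0$. Let $q=q_i\geq1$ be the number of $x_l$ with $y-x_l\leq4$. Put $b=\max(r_0,1)$.

Let $U$ be semistable of slope $t\gamma>0$. If $t>4$, then $h^0(UK^{-1})=(t-3)\gamma\rk U$. If $t\leq4$, then $h^0(UK^{-1})\leq\frac t2\gamma\rk U$. This follows from Clifford's inequality $h^0\leq\rk+\deg/2$ for semistable bundles of slope in $[0,2\gamma]$ \cite[Theorem 2.1]{BGN}. Therefore
\begin{equation}\label{eq:theta}
\theta_i\geq\sum_lf(y-x_l)+2r-2y+1,\qquad f(t)=\begin{cases}1+t/2&t\leq4,\\4&t>4.\end{cases}
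\end{equation}
One term of the sum can be improved if it comes from a line bundle summand $A$ of $\mathrm{gr}\,W_{i-1}$. If $\Hom(F_i,AK^2)\neq0$, then Lemma \ref{lem:section} gives $\kappa_i\geq h^0(F_i\otimes A^*K^{-1})$, so $f(t)$ may be replaced by $1+t$. Otherwise $h^1(F_i\otimes A^*K^{-1})=0$, and $f(t)$ may be replaced by $4$. We obtain four facts.

(a) Suppose $q=1$, so that $F_{i-1}$ is a line bundle. Put $\eta_i=1$ if $\Hom(F_i,F_{i-1}K^2)=0$, and $\eta_i=0$ otherwise. The bound on consecutive slopes and the parity of degrees give $x_1\leq4p-2(b-r_0)-w/(2\gamma)$ and $y\leq x_1+4$. Hence
\[\theta_i\geq4n_{i-1}-y-x_1+2r-2-\eta_i\geq4b+2r-6+w/\gamma-\eta_i.\]

(b) For any $q$, \eqref{eq:theta} gives
\[\theta_i\geq4(n_{i-1}-q)+q+\tfrac12(y-x_q)+3-2y\geq4n_{i-1}-3q-3-2x_q.\]
If $q\geq2$ and $x_q>0$, then $x_q\leq4(p-q+1)-2(b-r_0)$, so $\theta_i\geq4b+5q-11\geq4b-1$.

(c) If $q\geq2$ and $x_q\leq0$, then $y\leq4$ and $\theta_i\geq n_{i-1}$. Indeed, pairing $x_l$ with $-x_l$ gives
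\[\theta_i\geq r_0(1+y/2)+p\min(2+y,5)+3-2y.\]
The right side is concave in $y$, with values $2n_{i-1}-1$ at $y=2$ and $3r_0+5p-5$ at $y=4$. This proves the claim for $n_{i-1}\geq3$. If $n_{i-1}=2$, we are in case (2), so $W_{i-1}$ is a sum of two line bundles, and $y+x_1\leq4$. Improving the term $f(y+x_1)$ gives
\[\theta_i\geq\min(1+y+x_1,4)+1+\tfrac12(y-x_1)+3-2y\geq\min(3,2+x_1).\]

(d) If $q_i=\eta_i=1$, then the map in $(*)$ has $F=F_{i-1}$ and $l>i$. Hence $i<\ell$ and $q_{i+1}\geq2$.

\emph{Step 3: proof of (1).} Here $r_0\geq2$, $m\geq1$, $n'\geq4$, and (c) does not occur. If $q_i=1$, then $\theta_i\geq4+w/\gamma$, except for a deficit of at most $1$ when $r_i=\eta_i=1$. If $q_i\geq2$, then $\theta_i\geq7$. By (d) each deficit is covered by the next term. So for every $l\geq m$,
\[\sum_{i>l}T_i\geq(4\gamma+w)\sum_{i>l}r_i=\lambda(n)-\lambda(n_l).\]
It suffices to prove that $c_0\geq\lambda(n')$ or that $c_0+T_{m+1}\geq\lambda(n_{m+1})$.

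Suppose that $W$ is not jumping. Then $m<\ell$, and we take $i=m+1$. The number $c_0$ is at least the codimension of the Harder--Narasimhan stratum of $W$. The tensor products of $F_0$ with the top pieces contribute at least $2q(1+x_q)\gamma$ to that codimension. Since $q\leq n'/2-1$, (b) gives
\[c_0+\gamma\theta_i\geq(4n'-q-3)\gamma\geq\tfrac52n'\gamma\geq\lambda(n'+2).\]
The rest of $T_i$ is $(r-1)\gamma\theta_i\geq(r-1)(4\gamma+w)$, as required.

Suppose that $W$ is jumping, and apply Proposition \ref{prop:nilp} to $Y_W$. We have $n'\geq2s+2$ and $d\leq4s\gamma$. By \eqref{eq:sq2} we may assume $\psi^2\neq0$. The Jordan type then dominates $(3,2^{s-1},1^{n'-2s-1})$, so $o\geq2(s+1)(n'-s-1)+2s$. By \eqref{eq:gen},
\[c_0/\gamma-(\tfrac52n'-5)\geq2(s+1)(n'-s-1)-5s-\tfrac52n'+5.\]
The right side increases with $n'$. It equals $2s^2-6s+2$ for $n'=2s+2$, and $2s^2-2s+1$ for $n'=2s+4$. So it is positive unless $(n',s)$ is $(6,2)$ or $(4,1)$.

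For $(6,2)$ it equals $-2$, and every type other than $(3,2,1)$ has $o$ larger by at least $2$. For the type $(3,2,1)$ we have $\deg\m_1=d$, and \eqref{eq:c} reads $c=21\gamma-d\geq13\gamma>\lambda(6)$.

For $(4,1)$ we have $c_0\geq11\gamma-2d$, which suffices if $d\leq3\gamma$. Otherwise $m=r_1=1$, $r_0=2$ and $y_1>3$, and $(*)$ gives $\Hom(F_1,F_0K^2)\neq0$. Write $F_0=\pi_*B$, where $\pi$ is the double cover defined by $\mu_1$ and $B$ is a line bundle of fixed norm. The map $(F_1,B)\mapsto B\otimes\pi^*(F_1^*K^2)$ is finite onto a component of the Picard variety of the cover. By Lemma \ref{lem:section}, the family of $(F_1,F_0)$ has codimension at least $h^0(F_1\otimes F_0K^{-1})$. The count of Step 1, applied to $W$, now gives
\[c_0\geq2(1+y_1)\gamma-(2y_1-3)\gamma=5\gamma=\lambda(4).\]

\emph{Step 4: proof of (2).} By Step 2 the following hold.
\begin{itemize}
\item If $q_i=r_i=1$ and $\eta_i=0$, then $T_i\geq w$.
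\item If $q_i\geq2$ or $r_i\geq2$, then $T_i\geq\max(2\gamma,r_i)$.
\item If $q_i=r_i=\eta_i=1$, then $\theta_{i+1}\geq3$, so $T_i+T_{i+1}\geq\max(2\gamma,r_i+r_{i+1})$.
\end{itemize}
Thus $\sum_{i>l}T_i\geq w(n-n_l)/2$ for every $l\geq m$. So we are done if $c_0\geq\max(2\gamma,n'/2-1)$ or $c_0+T_{m+1}\geq\max(2\gamma,n_{m+1}/2-1)$. One of these holds in each of the following cases.
\begin{itemize}
\item $n'\geq3$ and $W$ is jumping. Here $d\leq2s\gamma$. For $n'\geq4$, \eqref{eq:gen} gives $c_0\geq\gamma s(2n'-2s-3)\geq(n'-2)\gamma$. For $n'=3$ we get $c_0\geq2\gamma$, from \eqref{eq:sq} if $\psi^2=0$, and from \eqref{eq:gen} with $o=6$ otherwise.
\item $n'\geq3$ and $W$ is not jumping. Here $c_0\geq0$ and $m<\ell$. For $i=m+1$ we have $x_1\leq2$. Then (a), (b) and (c) bound $\theta_i$ below by $4n'-9$, by $\frac52n'-7$ with $n'\geq4$, and by $n'$, respectively. So $\theta_i\geq n'-1$.
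\item $n'=2$ and $W=F_0$. Here $c_0\geq0$, and $\theta_1\geq2$ by (c).
\item $n'=2$, $W=F_1\oplus F_1^*$ and $\Hom(F_1,F_1^*K^2)=0$. Here $h^0(F_1^2K^{-1})=(2y_1-3)\gamma$, so $y_1\geq3/2$ and $c_0\geq-\gamma$. By $(*)$, $\ell\geq2$ and $y_1+y_2\leq4$. So $\theta_2\geq3$ by (c).
\end{itemize}
In the remaining cases, either $n'=1$, or $n'=2$, $W=F_1\oplus F_1^*$ and $\Hom(F_1,F_1^*K^2)\neq0$. Then $c_0\geq0$, by Lemma \ref{lem:section} in the second case. The required bound follows unless $q_i=r_i=1$ for all $i>m$. In that event all pieces are line bundles, and non-consecutive ones have degrees differing by more than $4\gamma$. Every Higgs field then moves the flag by at most one step. For a semistable one the induced maps are non-zero, so the pair lies in some $\cZ_e$.
\end{proof}

\subsection{Homotopy and homology groups}

\begin{theorem}\label{thm:Sp}
Theorem \ref{thm:main} holds for $\PSp(2n,\RR)$.
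\end{theorem}
\begin{proof}
By Propositions \ref{prop:compare} and \ref{prop:au}, it suffices to show that $j=\lambda(n)$ if $\mu_1\neq0$, and that $j=2,1,n/2-1$ if $\mu_1=0$ and $\mu_2=0,1,\omega_n$.

Let $\mu_1=0$. The least values of $|e|$ for $e\neq0$ of the three types are $2$, $1$ and $n/2-1$. They are attained at $(2,0,\dots)$, $(1,0,\dots)$ and $(0,\dots,0,1)$, whose strata lie over jumping bundles. Proposition \ref{prop:est} excludes anything of smaller codimension.

Let $\mu_1\neq0$. We know that $j\geq\lambda(n)$. Let $Y$ consist of the bundles with an isotropic line subbundle $N$ such that $N^\perp/N$ is semistable and $N^2K^{-1}$ is effective of degree $w$. A semistable $N^\perp/N$ with invariants $(\mu_1,w)$ exists: take an orthogonal sum of rank two bundles $\pi_*B$ as in Step 3. On $Y$ we have $h^0(S^2V\,K^{-1})=1$, so
\[c(Y)=(n-2)(2\gamma+w/2)+(g-w)-1=\lambda(n).\]
On the split bundle, a non-zero map $N\to N^*K^2$ is a semistable Higgs field. So the semistable pairs over $Y$ have codimension $\lambda(n)$. By Proposition \ref{prop:au} the general one is regular, and hence $j\leq\lambda(n)$.
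\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Put $U=\cU/\cG$, and let $i\leq4\gamma-2$. Since $a,u\geq2\gamma$, the map $U\to B\cG$ is bijective on $H_i$. It factors through $\Creg$, so $H_i(\Creg)\cong H_i(B\cG)\oplus H_i(\Creg,U)$.

By Proposition \ref{prop:est}, $\Creg\setminus U$ is the union of the $\cZ_e$ of type $\mu$ with $0<|e|<2\gamma$ and of a set of codimension at least $2\gamma$. Deleting the closure of that set changes neither $H_i(\Creg,U)$ nor $H_{i-2|e|}(\cZ_e)$. Order the $\cZ_e$ by their Harder--Narasimhan polygons. The Thom isomorphism gives a spectral sequence of mixed Hodge structures converging to the relative homology. Its terms of total degree $i\leq4\gamma-2$ are the groups $H_{i-2|e|}(X^{(e)})$. After the Tate twist they are pure of weight $-i$, and they are torsion-free by \cite{Mac}. The terms of total degree $i+1$ have weights at most $-i-1$, because the strata are smooth. So all differentials into degree $i$ vanish, and the extensions split.
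\end{proof}

\section{Higgs bundles for $\PSO^*(4n)$}

\subsection{Codimensions}
Let $n\geq3$. With the conventions of Section \ref{sec:type}, $V$ is now symplectic of rank $2n$, with $\h=S^2V$ and $\m=\Lambda^2V$. The topological type is $w$. Put $\Delta_0=15$ if $n=3$, and $\Delta_0=8n-7$ if $n\geq4$.

\begin{proposition}\label{prop:SOstar}
We have $u=\Delta_0\gamma+w$. Moreover $c\geq(8n-6)\gamma$, with equality only if $\psi^2=0$, $s=2$ and $d=2\gamma$.
\end{proposition}
\begin{proof}
For a distinguished reduction, $\epsilon=2d\geq0$, $2d\equiv ws\pmod2$ and $\Delta(\xi)\geq s(8n-6s-1)$. On $1\leq s\leq n$ the last expression has minimum $\Delta_0$, attained only at $s=3$ if $n=3$, and only at $s=1$ if $n\geq4$. Both values are odd, so $\gamma\Delta(\xi)+\epsilon\geq\Delta_0\gamma+w$.

The eigenspaces of $\sigma\neq1$ have dimension at most $2n-2$, so $\codim\h^\sigma+\codim\m^\sigma\geq8n-8$. Also $\codim\h^\sigma-\codim\m^\sigma\leq2n$. Hence $\Delta(\sigma)\geq14n-16>\Delta_0+1$.

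For the upper bound on $u$, apply Proposition \ref{prop:nonreg}(2) to $N\oplus W\oplus N^*$. Here $W$ is semistable, and $N$ is a general stable bundle of the minimising rank and of degree $w/2$.

Finally, \eqref{eq:c} and \eqref{eq:m1} give $c\geq\gamma(o-s)+2d\geq\gamma(o+s)$. The Jordan blocks of $\psi$ come in equal pairs, so $s\geq2$ and $o\geq2s(2n-s)\geq8n-8$. Equality throughout forces the stated conditions.
\end{proof}

\subsection{Homotopy groups}

\begin{theorem}\label{thm:SOstar}
Theorem \ref{thm:main} holds for $\PSO^*(4n)$.
\end{theorem}
\begin{proof}
By Propositions \ref{prop:nilp} and \ref{prop:SOstar}, $j\geq(8n-6)\gamma\geq u$ and $a>u$. Proposition \ref{prop:compare} gives $\nu=2u-1$ unless $n\geq4$, $g=2$ and $w=1$. In that case $u=8n-6$, and we must show that $\partial$ is not onto. Let $D$ be the sum of the members of $I$, and let $\Sigma$ be a small sphere around a member $Z$ of $J$. It suffices to prove that $4$ divides $\lk(\Sigma,D)$.

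By the proof of Proposition \ref{prop:SOstar}, the general pair in each component of $D$ has Harder--Narasimhan filtration $A\subset A^\perp\subset V$, with $A$ a line bundle of degree $1/2$. So it has exactly one invariant line subsheaf of that degree.

By the cases of equality in Propositions \ref{prop:nilp} and \ref{prop:SOstar}, the general bundle $V$ under $Z$ has an isotropic subbundle $N$ of rank $2$ and determinant $K$, with $N$ general and $N^\perp/N$ semistable. Every line subsheaf of $V$ of degree $1/2$ lies in $N$, and is a maximal line subbundle of it. A general rank two bundle of odd degree in genus two has exactly four of these \cite{LN,Ho}. This applies because the degree of $N$ before the formal twist is $3$. Call them $A_1,\dots,A_4$.

Let $T\subset\cA$ be a small ball around $V$. By properness of the Quot scheme, the line subsheaves of degree $1/2$ of the bundles in $T$ fall into four disjoint closed sets, one through each $A_i$. Accordingly $D|_T=D_1+\dots+D_4$ as cycles. The space $\cB^0|_T$ is $2u$-connected, so the numbers $\lk(\Sigma,D_i)$ are defined, and their sum is $\lk(\Sigma,D)$. They are values of a gauge-invariant, locally constant function of the general triple $(V,\varphi,A_i)$. These triples form an irreducible family, since $N$ is an extension of $A_i^*K$ by $A_i$. So the four numbers are equal.
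\end{proof}

\section{Higgs bundles for $\PSO_0(2,n)$}

Let $m=n-1\geq4$. Here $V$ is an orthogonal bundle of rank $m$, with $\h=\Lambda^2V$ and $\m=\mathcal O\oplus V$. The topological type is $(w_1(V),w_2(V))$, where $w_1(V)=0$ for $n$ even.

\begin{theorem}\label{thm:SO}
Theorem \ref{thm:main} holds for $\PSO_0(2,n)$.
\end{theorem}
\begin{proof}
Let $\xi_1\geq\dots\geq\xi_s$ be the positive weights of $\xi$ on $V$. Then
\[\Delta(\xi)\geq s(m-2s)+\tbinom s2+3s\geq m+1.\]
For a distinguished reduction, $\epsilon$ is $0$ or $\sum_i(m-2i-1)\xi_i$. The only possible negative term is $-\xi_{m/2}$, and it is preceded by $\xi_{m/2-1}$. So $\epsilon\geq0$. If the fixed space of $\sigma$ in $\CC^m$ has codimension $k\geq1$, then $\Delta(\sigma)\geq k(m-k)+3k\geq m+2$. Hence $u\geq n\gamma$.

For equality, apply Proposition \ref{prop:nonreg}(2) to $N\oplus W\oplus N^*$. Here $N$ is a general line bundle of degree $0$, and $W$ is a sum of line bundles of degrees $0$ and $\pm1$ with the prescribed Stiefel--Whitney classes.

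A non-zero $\psi$ spans an isotropic line subbundle of degree $d\geq2\gamma$. Then \eqref{eq:c} reads $c=(m+1)\gamma+(m-3)d>u$. So $a,j>u$, and Proposition \ref{prop:compare} applies.
\end{proof}

\section{Higgs bundles for $\PU(n,n)$}

Here $V$ is a vector bundle of rank $n\geq2$, taken up to twist, and $\m=\mathrm{End}\,V$. For a line subbundle $N$, put $\delta=\deg N-\deg V/n$. The topological type fixes $\delta$ modulo $\ZZ$, and we only consider values in that class. The bundle $A=\Hom(V/N,NK^{-1})$ has $\chi(A)=n(\delta-\beta)$, where $\beta=3\gamma(n-1)/n$.

\begin{theorem}\label{thm:U}
Theorem \ref{thm:main} holds for $\PU(n,n)$.
\end{theorem}
\begin{proof}
We have $\epsilon=0$, $\Delta(\xi)\geq4(n-1)$ and $\Delta(\sigma)\geq8(n-1)$. For $0\leq\delta\leq\beta$, take $V=N\oplus W$ with $N$ and $W$ general and stable. Then $H^0(A)=0$, so $V$ is not jumping. Proposition \ref{prop:nonreg} gives $u=4(n-1)\gamma$, together with an irreducible family $D_\delta$ of codimension $u$. Its general pair has an invariant $N$ with stable quotient. For $n\geq3$, dualising gives families $D^*_{\delta'}$ for $0<\delta'\leq\beta$ with $\delta'\equiv-\delta$. The general members of all these families have different Harder--Narasimhan types, so they give distinct elements of $I/\cG$.

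By \eqref{eq:c} and \eqref{eq:m1}, $c\geq2\gamma o\geq u$, with equality only if $\psi$ has rank one. So Proposition \ref{prop:compare}(2) applies. Passing to coinvariants, we see that $\partial$ is not onto if $|J/\cG|<|I/\cG|$.

A field $\psi$ of rank one is a non-zero section of $A$, where $N$ is its saturated image. For fixed $\delta$ the stack of all $(A,\psi)$ is smooth, as in Lemma \ref{lem:section}, and it is irreducible. Indeed, for $n=2$ it is a symmetric product. For $n\geq3$, the locus where $\psi$ has $z$ zeros is irreducible of codimension $(n-2)z$. So the stack of all $(V,N,\psi)$ is irreducible too. By Proposition \ref{prop:nilp}, an element of $J/\cG$ is therefore determined by $\delta$, and lies over the general such $V$.

If $\delta>\beta$, the general triple has $\Hom(N,(V/N)K^2)=H^1(A)^*=0$. Then $N$ destabilises every Higgs field. Hence elements of $J/\cG$ have $\delta\leq\beta$.

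If $n=2$, they also have $\delta\geq\gamma$, because $A$ has a section. The map $\delta\mapsto D_\delta$ is then injective and misses the family with $0\leq\delta<1$. If $n\geq3$, the general $\psi$ has no zeros, so $NK^{-1}$ is a quotient of $V$. The argument above, applied to $V^*$, gives $2\gamma-\delta\leq\beta$. Send $\delta$ to $D_\delta$ if $\delta\geq0$, and to $D^*_{2\gamma-\delta}$ if $\delta<0$. This is injective and misses $D^*_{\delta'}$ with $0<\delta'\leq1$.
\end{proof}

\section{Higgs bundles for $E_7^{-25}$}

\subsection{Homotopy groups}
There is a single topological type, since $F_4$ is simply connected. The non-zero weights of $\m$ are the $24$ short roots.

\begin{theorem}\label{thm:E7}
Theorem \ref{thm:main} holds for $E_7^{-25}$.
\end{theorem}
\begin{proof}
Since the non-zero weights of $\m$ are roots, $\epsilon\geq0$ for distinguished reductions. The four maximal parabolic subgroups have $\Delta(\xi)=33,42,47,53$, the value $33$ belonging to the Levi type $C_3$. Smaller parabolic subgroups give larger values. The short roots form a system of type $D_4$ which generates the weight lattice. So at most $12$ of them are trivial on $\sigma\neq1$, and $\Delta(\sigma)\geq48$. Applying Proposition \ref{prop:nonreg}(2) to a general torus bundle of degree zero, we get $u=33\gamma$.

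There are two non-zero nilpotent orbits in $\m$. They have $\xi=\varpi$ and $\xi=2\varpi$, where $\varpi$ is the fundamental coweight of Levi type $B_3$ \cite[\S9.6]{CM}. The $\varpi$-weights $1$ and $2$ have multiplicities $8$ and $7$ in $\h$, and $8$ and $1$ in $\m$. The corresponding bundles have slopes $d/2$ and $d$ for some $d$. For the first orbit $d\geq2\gamma$ and $c=18\gamma+10d\geq38\gamma$. For the second $d\geq0$ and $c=42\gamma+6d$. So $a,j>u$, and Proposition \ref{prop:compare} applies.
\end{proof}

\subsection{An application: groups not of tube type}
Let $G$ be $\PSO^*(4n+2)$ with $n\geq2$, or the adjoint group $E_6^{-14}$. Its maximal subgroup of tube type $G_T$ is $\SO^*(4n)$ or $\Spin_0(2,8)$, respectively. By the rigidity and fibration theorems of \cite[\S6]{BGR}, maximal representations in $G$ reduce to $G_T\cdot\mathrm U(1)$. Projection to the adjoint group gives a map $\Mmax(G)\to\Mmax(G_T^{\mathrm{ad}})$, whose non-empty fibres are the orbits of the torus $\Hom(\pi_1X,\mathrm U(1))$.

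\begin{theorem}\label{thm:nontube}
The space $\Mmax(G)$ is connected, and its image is the component $\cC$ of $\Mmax(G_T^{\mathrm{ad}})$ of trivial type. For $i\geq2$, the preimage of $\Creg$ has the same $i$-th homotopy group as $\Creg$.
\end{theorem}
\begin{proof}
The relation in $\pi_1X$ is a product of commutators. So a representation in $G_T\cdot\mathrm U(1)$ is the product of a representation in $G_T$ and a character. The image therefore consists of the representations which lift to $G_T$, and it is a union of components. It contains $\cC$, because Fuchsian representations lift to $\mathrm{SL}(2,\RR)$.

For $\SO^*(4n)$ the other component has $w=1$ and does not lift. The two components for $\PSO_0(2,8)$ have classes in $\pi_1\PSO_0(2,8)$ which differ by the generator of $\pi_1\SO(8)$. This generator is not in $\pi_1\Spin_0(2,8)$, since $\Spin(8)\subset\Spin_0(2,8)$. So again only $\cC$ lifts.

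Thus $\cC$ is the quotient of $\Mmax(G)$ by a compact torus, and $\Mmax(G)$ is connected. Over $\Creg$ the quotient map is a torus bundle. It becomes trivial on the finite cover formed by the lifts to $G_T$, which proves the last claim.
\end{proof}

\end{document}
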